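# Which Weights? A Sharp Theory for Survey Experiments with Dependent Selection and Assignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Advice on weighting survey experiments is usually derived for units that are sampled and assigned independently. Real designs impose quotas, reject unbalanced draws, or keep the best of many samples. We measure such dependence by one number, the Kullback–Leibler divergence $H$ of the design from independent sampling and assignment, and assume nothing about its form. Suppose the design is known, weights and outcomes are bounded, and $H=o(\sqrt n)$. We show that the weights can be multiplied by factors tending uniformly to one, chosen without the outcomes, so that the weighted difference in means is asymptotically normal for every population. This estimator is asymptotically at least as precise as the inverse-probability weighted one, and standard errors that treat its weights as fixed remain valid. The reason is a convolution theorem: every such design behaves like the independent one, apart from independent noise carried by roughly $H$ binary covariates. The threshold $\sqrt n$ is sharp. The minimax error is of order $\sqrt{(1+H)/n}$ when only the inclusion probabilities are known, and $n^{-1/2}+H/n$ when the design is known.

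## 1 Introduction

A researcher who wants the population average treatment effect (PATE) from a survey experiment must choose weights and attach a standard error to the result. Miratrix, Sekhon, Theodoridis and Campos (2018) recommend the "double-Hájek" estimator, a difference of two inverse-probability weighted means, and suggest post-stratification to improve it. They derive its variance under Poisson sampling and Bernoulli assignment, where all units act independently. They leave open whether weights fitted to the sample can improve precision.

Few studies are run this way. Survey firms fill quotas and trim samples by matching, and experimenters rerandomize until the arms look alike. Are inverse probabilities then still the right weights? If not, what should replace them, and how much dependence can any method tolerate?

We answer these questions in terms of the divergence $H$ of the design from the independent one. For bounded weights and expected sample size $n$, the answers are as follows.

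1. Inclusion probabilities alone are not enough. Once $H\to\infty$, however slowly, no estimator that knows only these probabilities is uniformly root-$n$ consistent.
2. If $H=o(\sqrt n)$, calibration on a short list of covariates determined by the design gives normal inference for all bounded outcomes at once. Asymptotically it never does worse than the double-Hájek estimator.
3. If $H$ is of order $\sqrt n$, there are designs under which no estimator is asymptotically normal with at most the usual variance.

The second finding covers, for example, any rule for rejecting samples or assignments whose acceptance probability is $e^{-o(\sqrt n)}$. The rule need not be convex, symmetric, or a function of covariate means.

Existing theory takes two main routes. The first stays very close to a standard design. Hájek (1964) proved normality under rejective sampling, and Berger (1998) extended this to designs whose divergence from rejective sampling tends to zero; see also Boistard, Lopuhaä and Ruiz-Gazen (2017). Those designs have $H=O(\log n)$.

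The second route studies rules that balance the means of given covariates (Fuller 2009; Morgan and Rubin 2012). Li, Ding and Rubin (2018) showed that the error is then a normal variable plus an independent non-normal one, and Li and Ding (2020) showed that regression removes the latter. Wang and Li (2022) let the acceptance probability vanish, provided it dominates the error of a normal approximation. Yang, Qu and Li (2023) and Tian, Ren and Ma (2026) treat survey experiments. We show that this structure does not come from the special rules. Every design with $H=o(\sqrt n)$ has it, for covariates that we construct. Middleton (2018) and Zhao (2026) study variance reduction under general designs, but to our knowledge neither this structure theorem nor the threshold was known.

Several ideas in the proofs are borrowed. That a small divergence can affect only a few directions underlies Chang's lemma (Chang 2002; Impagliazzo, Moore and Russell 2014), and related ideas appear in Eldan (2018) and Zahm et al. (2022). Our greedy construction is modeled on Frieze and Kannan (1999). We also use the method of Stein (1972), conditional centering as in Chatterjee (2007), and a chain-rule argument like that of Raghavendra and Tan (2012).

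Section 2 sets out the framework, and Section 3 states the convolution theorem. Section 4 constructs the weights, and Section 5 shows that the threshold is sharp. We close with practical guidance. All proofs are in the appendices.

## 2 Survey Experiments and Their Designs

### 2.1 Potential outcomes and the nominal design

Units $i=1,\dots,N$ have fixed potential outcomes $y_i(0),y_i(1)\in[0,1]$, with no interference. Write $\mu(z)$ for the population mean of $y_i(z)$, $\Delta_i=y_i(1)-y_i(0)$ for the unit effects, and $\tau=\mu(1)-\mu(0)$ for the PATE.

Let $A_i=z$ if unit $i$ is sampled and assigned to arm $z\in\{0,1\}$, and $A_i=\varnothing$ if it is not sampled. Put $I_{iz}=1\{A_i=z\}$. The *design* $P$ is the law of $A=(A_1,\dots,A_N)$.

The *nominal design* $Q=\bigotimes_iQ_i$ samples units independently with probabilities $\pi_i\in(0,1]$ and treats them independently with probability $p\in(0,1)$. Define
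$$q_{i1}=p\pi_i,\qquad q_{i0}=(1-p)\pi_i,\qquad n=\sum_i\pi_i,\qquad w_i=\frac{n}{N\pi_i},\qquad d_{iz}=\frac1{Nq_{iz}}.$$
Taking all $\pi_i=1$ gives an ordinary experiment, in which $\tau$ is the sample average treatment effect.

Given positive multipliers $g_i$, let $\hat\mu(z)$ be the mean outcome in arm $z$ with weights $g_iw_i$, and let $\hat\tau(g)=\hat\mu(1)-\hat\mu(0)$. It is set to zero if an arm is empty. The double-Hájek estimator $\hat\tau_{hh}$ has $g\equiv1$. Its approximate variance under $Q$ and the usual variance estimate are
$$V=\sum_{i,z}q_{iz}d_{iz}^2\{y_i(z)-\mu(z)\}^2,\qquad 
\hat V(g)=\sum_z\frac{\sum_iI_{iz}g_i^2w_i^2\{y_i(z)-\hat\mu(z)\}^2}{(\sum_iI_{iz}g_iw_i)^2}.$$
These are the formulas of Miratrix et al. (2018, Theorem 4.1).

Two numbers summarize the weights:
$$s^2=\sum_{i,z}q_{iz}d_{iz}^2=\frac{N^{-1}\sum_iw_i}{p(1-p)n},\qquad \rho=\frac{\max_{i,z}d_{iz}}{s}.$$
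The first is the scale of the variance, including Kish's design effect. The second is the largest influence of one respondent on that scale. With bounded weights and fixed $p$, both $s$ and $\rho$ are of order $n^{-1/2}$.

### 2.2 Measuring dependence

A traditional argument for post-stratification is that inference should hold conditionally on recognizable features of the sample (Holt and Smith 1979; Pashley, Basse and Miratrix 2021). We can allow for this at no extra cost. Let $U$ be any finite-valued random variable, jointly distributed with $A$, on which we wish to condition. Define
$$H=E\,\mathrm{KL}\{P(\cdot\mid U)\,\|\,Q\}.$$
For unconditional inference, take $U$ constant, so that $H=\mathrm{KL}(P\|Q)$. Some examples show the size of $H$.

- If draws from $Q$ are repeated until they pass a test that has acceptance probability $p_a$, then $H=\log(1/p_a)$.
- If the best of $L$ draws is kept, by any criterion, then $H\le\log L$.
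- If both arm sizes in each of $K$ quota cells are fixed at their most probable joint values, then $H\le2K\log(2n+1)+\log2$.
- Conditioning on a statistic $U$ of $A$ adds the entropy of $U$ to $\mathrm{KL}(P\|Q)$.

We do not require the true inclusion probabilities to equal the nominal ones.

Even when they are equal, dependence matters. Split an equal-probability population into halves, and let a coin decide which half is over-represented in the treatment arm, by a factor $1+\delta$ against $1-\delta$. The divergence is at most of order $n\delta^2$. For an outcome aligned with the split, $\hat\tau_{hh}$ is off by about $\delta/2$, which can be many standard errors.

## 3 The Structure of a Dependent Design

An *array* $f=(f_{iz})$ assigns a number to each unit and arm. Let $\mathcal F$ be the set of arrays with entries in $[-1,1]$. The standardized Horvitz–Thompson error of $f$ is
$$X(f)=\sum_i\xi_i(f),\qquad \xi_i(f)=\frac1s\sum_zd_{iz}(I_{iz}-q_{iz})f_{iz}.$$
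Write $\langle f,f'\rangle=\mathrm{Cov}_Q\{X(f),X(f')\}$ and $\|f\|^2=\langle f,f\rangle$. For $f\in\mathcal F$ we have $\|f\|\le1$ and $|\xi_i(f)|\le2\rho$.

Given covariates $x_1,\dots,x_k\in\mathcal F$, set $\Gamma=(\langle x_j,x_l\rangle)_{j,l}$ and $M=\Gamma+I$. The ridge regression of $f$ on them is
$$c_f=(\langle x_j,f\rangle)_j,\qquad\beta_f=M^{-1}c_f,\qquad v_f=\sum_j\beta_{f,j}x_j,\qquad r_f=f-v_f.$$
The normal equations give $\langle x_j,r_f\rangle=\beta_{f,j}$. Hence, with $|\cdot|$ the Euclidean norm,
$$\langle r_f,v_f\rangle=|\beta_f|^2,\qquad\|f\|^2=\|r_f\|^2+\|v_f\|^2+2|\beta_f|^2.\tag{1}$$

We compare random variables through
$$\mathrm{dist}(Y,Y')=\sup_\phi|E\phi(Y,U)-E\phi(Y',U)|,$$
where $\phi$ and its first three derivatives in the first argument are bounded by one. A small distance means that the conditional laws given $U$ are weakly close, on average over $U$. Throughout, $G$ and $G'$ are standard normal variables independent of each other and of $(A,U)$, and $C$ denotes an absolute constant.

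**Theorem 3.1 (Convolution).** *Let $0<\varepsilon\le1/200$, suppose that*
$$\rho(1+H)\le\varepsilon^4,\tag{2}$$
*and put $m=\lceil(1+H)/\varepsilon^3\rceil$. Any list of at most $m/2$ arrays in $\mathcal F$, including the empty list, can be extended by arrays with entries $\pm1$ to a list $x_1,\dots,x_k$, with $k<m$, such that for every $f\in\mathcal F$*
$$\mathrm{dist}\big(X(r_f),\ \|r_f\|G\big)\le C\varepsilon,\tag{3}$$
$$\mathrm{dist}\big(X(f),\ X(v_f)+\sqrt{\|f\|^2-\|v_f\|^2}\;G\big)\le C\varepsilon.\tag{4}$$

See Appendix B for the proof. By (3), each residual has approximately the normal law that it would have under independence. By (4), the rest of the design's effect is an independent term that depends only on the imbalance in $k$ covariates. One list serves every outcome, and its length does not depend on $N$. When $H=0$, condition (2) is the familiar requirement that no respondent be influential.

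## 4 Estimating the PATE

### 4.1 Calibrated weights

Take the list from Theorem 3.1. Let $\boldsymbol\xi_i=(\xi_i(x_j))_j$ be the contribution of unit $i$ to the imbalance vector $\mathbf X=\sum_i\boldsymbol\xi_i$. For sampled units, put
$$g_i=1-\boldsymbol\xi_i^\top M^{-1}\mathbf X.\tag{5}$$
If some $|g_i-1|$ exceeds $32\varepsilon$, reset every $g_i$ to one. Define $\hat\tau_{cal}=\hat\tau(g)$.

This is a form of ridge calibration (Bardsley and Chambers 1984; Deville and Särndal 1992), with a new choice of covariates. The weights are positive, and they use neither the outcomes nor the realized value of $U$.

To state the result, define the array $e$ by $e_{i1}=y_i(1)-\mu(1)$ and $e_{i0}=\mu(0)-y_i(0)$. Let
$$\sigma=\|r_e\|,\qquad S=N^{-2}\sum_i(\Delta_i-\tau)^2.$$
Here $S$ is Neyman's unidentified term, and it is at most $s^2n/(4N)$. Let $\hat e$ be $e$ with $\hat\mu$ in place of $\mu$, and put
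$$\hat\beta=M^{-1}\frac1s\sum_{i,z}I_{iz}d_{iz}\hat e_{iz}\boldsymbol\xi_i,\qquad\hat V_{cal}=\hat V(g)-s^2\hat\beta^\top(\Gamma+2I)\hat\beta.$$

**Theorem 4.1.** *Under (2), the following hold for every population.*

*(a) We have $s^2\sigma^2\le V-S$ and*
$$\mathrm{dist}\big((\hat\tau_{cal}-\tau)/s,\ \sigma G\big)\le C\varepsilon.$$

*(b) With $R=X(v_e)+\sqrt2\,|\beta_e|\,G'$, which is independent of $G$,*
$$\mathrm{dist}\big((\hat\tau_{hh}-\tau)/s,\ \sigma G+R\big)\le C\varepsilon.$$

*(c) With probability at least $1-C\varepsilon^3$,*
$$|\hat V(g)-V|\le C\varepsilon s^2,\qquad|\hat V_{cal}-s^2\sigma^2-S|\le C\varepsilon s^2.$$

*(d) Parts (a) and (c) also hold, with the same covariates and the same $\sigma$, if $A$ is drawn from $Q$ and $U$ is constant.*

**Corollary 4.2.** *Consider any sequence of designs and populations with $\rho(1+H)\to0$, and take $\varepsilon=\{\rho(1+H)\}^{1/4}$.*

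*(i) For every bounded, continuous, even loss $\ell$ that is nondecreasing on $[0,\infty)$,*
$$E\,\ell\{(\hat\tau_{cal}-\tau)/s\}\le E\,\ell\{(\hat\tau_{hh}-\tau)/s\}+o(1).$$

*(ii) If $V/s^2$ is bounded away from zero, the interval $\hat\tau_{cal}\pm z_{1-\alpha/2}\hat V(g)^{1/2}$ has coverage at least $1-\alpha-o_P(1)$, conditionally on $U$.*

*(iii) If $\sigma$ is bounded away from zero and $n/N\to0$, the interval based on $\hat V_{cal}$ has conditional coverage $1-\alpha+o_P(1)$.*

See Appendix C for the proofs. To first order, the double-Hájek estimator is distributed as the calibrated estimator plus independent noise. Calibration therefore keeps the gains of a good design and removes the harm of a bad one.

For these weights, the question left open by Miratrix et al. has a clear answer. Fitting them to the sample can improve precision, cannot reduce it to first order, and requires no addition to the standard error.

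### 4.2 Post-stratification

Miratrix, Sekhon and Yu (2013) showed that post-stratifying is nearly as efficient as blocking. Parts (b) and (d) extend that comparison to every design satisfying (2). Whatever such a design does for the precision of $\hat\tau_{hh}$, calibration matches without the design.

One can also keep the gains from $K$ chosen strata, such as strata of the weights. Start the list with $l=\lfloor m/(4K)\rfloor$ copies of each of the $2K$ stratum-by-arm indicators. Let $f$ be the array of stratum-by-arm means of $e$. Because $\beta_e$ minimizes $\|e-\sum_j\beta_jx_j\|^2+|\beta|^2$, we have
$$\sigma^2\le\|e-f\|^2+2K/l.$$
The quantity $s^2\|e-f\|^2$ is the linearized variance, under $Q$, of the post-stratified estimator with known stratum shares. The last term vanishes when $K^2=o(m)$.

## 5 How Much Dependence Is Too Much?

Fix $p$ and a bound $w_{\max}$. In this section we suppose that $w_i\le w_{\max}$, $\pi_i\le1/2$ and $n\ge1$, that $U$ is constant, and that constants may depend on $p$ and $w_{\max}$.

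Let $\mathcal P(h)$ be the set of designs with $\mathrm{KL}(P\|Q)\le h$ and with $P(A_i=z)=q_{iz}$ for all $i,z$. The nominal weights are exactly correct for these designs. An estimator may be any function of $A$ and the observed outcomes.

**Theorem 5.1.** *For $0\le h\le n$, the following hold.*

*(a) If only the inclusion probabilities are known, the minimax error is*
$$\inf_{\hat\tau}\ \sup_{P\in\mathcal P(h)}\ \sup_y\ E|\hat\tau-\tau|\asymp\sqrt{(1+h)/n}.$$

*(b) If the design is known, it is*
$$\sup_{P\in\mathcal P(h)}\ \inf_{\hat\tau}\ \sup_y\ E|\hat\tau-\tau|\asymp n^{-1/2}+h/n.$$

*(c) Let $n\to\infty$. Then $h_n=o(\sqrt n)$ if and only if, for every sequence of designs in $\mathcal P(h_n)$, there are estimators with*
$$\sup_y\ \inf_{\sigma^2\le V/s^2}\ \mathrm{dist}\big((\hat\tau-\tau)/s,\ \sigma G\big)\to0.$$

See Appendix D for the proof. Knowing the design reduces the cost of dependence from $\sqrt{h/n}$ to its square. The remaining cost comes from a blind spot: at divergence $h$, a design can keep a random share of the population, of order $h/n$, out of one arm altogether.

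The upper bound in (b) uses sequential weights in the manner of Raj (1956). Those weights attain the rate, but they carry no guarantee of improving on $\hat\tau_{hh}$.

## 6 Discussion and Practical Guidance

Inverse-probability weights describe a design one unit at a time. When units are selected or assigned jointly, a small amount of further information is needed, and roughly $1+H$ binary covariates supply it. This suggests three pieces of guidance.

1. Whoever draws the sample should record the rule used to accept it, along with the inclusion probabilities. By Theorem 5.1(a), no later analysis can make up for losing that information.
2. A provider can release a single column of calibrated weights for all outcomes. Users can then run a weighted regression on the treatment indicator with ordinary robust standard errors.
3. For an arbitrary acceptance rule, $\log(1/p_a)$ should be kept small relative to $1/\rho$. Highly variable weights raise $\rho$ and leave less room for restrictions.

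The results have limits. The design must be known over a frame of units, so nothing here corrects unknown self-selection. Matched pairs and small clusters have $H$ at least of order $n$ and fall outside Theorem 4.1. The constants are too crude to certify accuracy at ordinary sample sizes, and we report no simulations.

The covariates come from an explicit finite procedure, each step of which maximizes a convex quadratic over a cube. A constant-factor approximation, such as that of Nesterov (1998), is enough for the proof. We do not analyze the cost of computing the quadratic.

## Appendix A: Three Entropy Bounds

In Appendices A–C we assume (2) and put $b=4\rho\sqrt m$. Since $m\le2(1+H)/\varepsilon^3$,
$$\rho m\le2\varepsilon,\qquad b\le b\sqrt m\le8\varepsilon,\qquad b^2H/\varepsilon\le64\varepsilon^4.\tag{6}$$
We use the variational inequality for laws $\nu,\nu_0$ on a finite set,
$$E_\nu h\le\mathrm{KL}(\nu\|\nu_0)+\log E_{\nu_0}e^h.\tag{7}$$
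We also use the bound $\log Ee^h\le Eh^2$, valid when $Eh=0$ and $|h|\le1$.

**Lemma A.1.** *Let $\nu_i$ be any laws, and put $\Lambda=\sum_i\mathrm{KL}(\nu_i\|Q_i)$. If $E_{Q_i}h_i=0$, $|h_i|\le a$ and $\sum_iE_{Q_i}h_i^2\le1$, then*
$$\sum_i|E_{\nu_i}h_i|\le2\sqrt\Lambda+a\Lambda.$$

*Proof.* For $0<\lambda\le1/a$, apply (7) to $\pm\lambda h_i$ and sum. This bounds the left side by $\Lambda/\lambda+\lambda$. Take $\lambda=\min(\sqrt\Lambda,1/a)$; the case $\Lambda=0$ is immediate. ∎

**Lemma A.2.** *Let $Y=\sum_i\eta_i(A_i)$ take values in a space of dimension at most $m$. If $E_Q\eta_i=0$, $|\eta_i|\le b$ and $\mathrm{Cov}_Q(Y)\preceq I$, then $P(|Y|>8\sqrt m)\le\varepsilon^3$.*

*Proof.* For a unit vector $\theta$, (6) gives $E_Q\exp(\sqrt m\,\theta^\top Y)\le e^m$. Hence $Q(\theta^\top Y>4\sqrt m)\le e^{-3m}$. The unit sphere has a $1/2$-net with at most $5^m$ points, so the event $\mathcal E=\{|Y|>8\sqrt m\}$ has $Q(\mathcal E)\le e^{-m}$. By convexity, $\mathrm{KL}(P\|Q)\le H$. Applying (7) to $m1_{\mathcal E}$ gives $mP(\mathcal E)\le H+\log2$. ∎

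We next introduce a noisy copy of the design, used only to choose covariates and in the proof. Obtain $A'$ from $A$ by replacing each $A_i$, independently with probability $\varepsilon$, by a fresh draw from $Q_i$. From now on, $\nu_i$ is the conditional law of $A_i'$ given $U$ and all other coordinates of $A'$, and $\Lambda=\sum_i\mathrm{KL}(\nu_i\|Q_i)$.

**Lemma A.3.** *$E\Lambda\le H/\varepsilon$. In particular, $b^2E\Lambda\le64\varepsilon^4$.*

*Proof.* For a set $J$ of units, put
$$a_i(J)=E\,\mathrm{KL}\{\mathrm{Law}(A_i\mid A_{J\setminus\{i\}},U)\,\|\,Q_i\}.$$
By convexity, $a_i(J)$ is nondecreasing in $J$. Let $\omega_1,\dots,\omega_N$ be independent uniform variables on $[0,1]$, independent of $(A,U)$, and put $J_t=\{j:\omega_j\le t\}$. The chain rule, applied in the order of the $\omega_i$, gives
$$H=\sum_i\int_0^1Ea_i(J_t)\,dt\ge\varepsilon\sum_iEa_i(J_{1-\varepsilon}).$$

Take $J=J_{1-\varepsilon}$ as the set of coordinates that are not replaced. Condition on $U$, on $J\setminus\{i\}$, and on all $A_j'$ with $j\ne i$. The law of $A_i'$ is then
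$$(1-\varepsilon)\,\mathrm{Law}(A_i\mid A_{J\setminus\{i\}},U)+\varepsilon Q_i.$$
Since $\nu_i$ is a conditional average of these laws, convexity gives $E\,\mathrm{KL}(\nu_i\|Q_i)\le Ea_i(J_{1-\varepsilon})$. Sum over $i$. ∎

## Appendix B: Derivation of the Convolution Theorem

Call an array $u$ *admissible* if $\|u\|\le1$ and $|\xi_i(u)|\le b$ for all units and states. Take $f\in\mathcal F$ and any list of at most $m$ covariates. By (1), $|\beta_f|\le1$, so $|\xi_i(v_f)|\le2\rho\sqrt m$. It follows that $tr_f$ and $v_f+tr_f=(1-t)v_f+tf$ are admissible for $0\le t\le1$.

Write $X'$ for $X$ evaluated at $A'$, and define the random linear functional
$$B(f)=\sum_iE_{\nu_i}\xi_i(f).$$

### Choosing the covariates

Given $x_1,\dots,x_j$, let $M_j$ and $r_f^{(j)}$ be the corresponding matrix and residual, and put
$$\Psi_j=\max_{f\in\mathcal F}E\frac{B(r_f^{(j)})^2}{1+\Lambda}.$$
The objective is a convex quadratic in $f$, so it has a maximizer with entries $\pm1$. Call it $x_{j+1}$. Starting from the initial list, of length $k_0\le m/2$, continue until there are $m$ arrays.

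Let $\mathbf B_j=(B(x_1),\dots,B(x_j))$ and $\Phi_j=\mathbf B_j^\top M_j^{-1}\mathbf B_j$. With $c=(\langle x_l,x_{j+1}\rangle)_{l\le j}$, block inversion gives
$$\Phi_{j+1}-\Phi_j=\frac{\{B(x_{j+1})-c^\top M_j^{-1}\mathbf B_j\}^2}{1+\|x_{j+1}\|^2-c^\top M_j^{-1}c}\ge\frac12B\big(r^{(j)}_{x_{j+1}}\big)^2.$$

For every unit vector $\theta$, the array $\sum_j(M_m^{-1/2}\theta)_jx_j$ is admissible. Applying Lemma A.1 to it and taking the supremum over $\theta$ gives
$$\Phi_m\le(2\sqrt\Lambda+b\Lambda)^2\le8\Lambda+2b^2\Lambda^2.$$
Divide the increments by $1+\Lambda$, sum, and take expectations. By Lemma A.3,
$$\sum_{j=k_0}^{m-1}\Psi_j\le16+4b^2E\Lambda\le C.$$

Choose $k\in\{k_0,\dots,m-1\}$ to minimize $\Psi_k$, so that $\Psi_k\le C/m$, and keep the first $k$ arrays. By Cauchy–Schwarz, for every $f\in\mathcal F$,
$$E|B(r_f)|\le\sqrt{\Psi_k(1+E\Lambda)}\le C\sqrt{\frac{1+H}{\varepsilon m}}\le C\varepsilon.\tag{8}$$

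### An approximate Stein identity

Fix $f\in\mathcal F$ and write $r=r_f$. Let $u$ be admissible, and let $\psi$, which may depend on $U$, satisfy $|\psi|,|\psi'|,|\psi''|\le1$. We claim that
$$\big|E\,X'(r)\psi(X'(u))-\langle r,u\rangle E\psi'(X'(u))\big|\le C\varepsilon.\tag{9}$$

Write $r_i$ and $u_i$ for $\xi_i(r)$ and $\xi_i(u)$ evaluated at $A_i'$. Put $Y=X'(u)$, $Y_i=Y-u_i$ and $\gamma_i=E_{Q_i}r_iu_i$. Then $\sum_i\gamma_i=\langle r,u\rangle$ and $\sum_i|\gamma_i|\le1$.

The functions $h_i=(r_iu_i-\gamma_i)/b$ satisfy the conditions of Lemma A.1 with $a=2b$, and the $r_i$ satisfy them with $a=b$. Therefore
$$\sum_i|\mathrm{Cov}_{\nu_i}(r_i,u_i)-\gamma_i|\le b\sum_i|E_{\nu_i}h_i|+b\sum_i|E_{\nu_i}r_i|\le4b\sqrt\Lambda+3b^2\Lambda.\tag{10}$$
By Lemma A.3, the right side has expectation at most $C\varepsilon^2$. The same bound on $\sum_i|E_{\nu_i}h_i|$, with $u$ in place of $r$, gives
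$$\sum_iEu_i^2\le2.\tag{11}$$

Now decompose
$$X'(r)=B(r)+\sum_i(r_i-E_{\nu_i}r_i).$$
By (8), the first term contributes at most $C\varepsilon$ to $EX'(r)\psi(Y)$. For the others, note that $Y_i$ is a function of the variables on which $\nu_i$ conditions. A Taylor expansion about $Y_i$ gives
$$\big|E(r_i-E_{\nu_i}r_i)\psi(Y)-E\,\mathrm{Cov}_{\nu_i}(r_i,u_i)\psi'(Y_i)\big|\le bEu_i^2.$$
By (11), these errors sum to at most $2b$. Replacing the covariances by $\gamma_i$ costs $C\varepsilon^2$, by (10). Replacing $\psi'(Y_i)$ by $\psi'(Y)$ then costs at most $b\sum_i|\gamma_i|\le b$. Since $b\le8\varepsilon$, this proves (9).

### Interpolating to the normal law

Let $v$ be either $0$ or $v_f$. For $0\le t\le1$, put
$$u^t=v+tr,\qquad\kappa(t)=\|v+r\|^2-\|u^t\|^2.$$
In both cases $\langle r,v\rangle\ge0$, by (1). Thus $\kappa(t)\ge0$, and $\kappa'(t)=-2\langle r,u^t\rangle$.

For a test function $\phi$, define $\phi_t(x,U)=E_G\,\phi(x+\sqrt{\kappa(t)}\,G,U)$. The heat equation gives
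$$\frac d{dt}E\phi_t(X'(u^t))=E\,X'(r)\phi_t'(X'(u^t))-\langle r,u^t\rangle E\phi_t''(X'(u^t)).$$
By (9) with $\psi=\phi_t'$, this is at most $C\varepsilon$ in absolute value. Integrating over $t$ yields
$$\mathrm{dist}\big(X'(v+r),\ X'(v)+\sqrt{\kappa(0)}\,G\big)\le C\varepsilon.\tag{12}$$

### Removing the noise

For admissible $u$, the conditional mean of $X'(u)$ given $(A,U)$ is $(1-\varepsilon)X(u)$. Its conditional variance is
$$\varepsilon\|u\|^2+\varepsilon(1-\varepsilon)\sum_i\xi_i(u)^2.$$
Since $(1-\varepsilon)E\xi_i(u)^2\le Eu_i^2$, (11) bounds the expectation of this variance by $3\varepsilon$. A second-order Taylor expansion now gives
$$\mathrm{dist}\big(X'(u)/(1-\varepsilon),\ X(u)\big)\le C\varepsilon.$$
The same bound holds after adding an independent normal term to both sides.

Divide both variables in (12) by $1-\varepsilon$, which changes the bound by at most a factor of two. Then replace $X'/(1-\varepsilon)$ by $X$, and $G/(1-\varepsilon)$ by $G$, each at cost $C\varepsilon$. The choice $v=0$ gives (3), and the choice $v=v_f$ gives (4). ∎

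## Appendix C: Properties of the Calibrated Estimator

### Linearization

Let $\boldsymbol\xi_i(z)$ be the value of $\boldsymbol\xi_i$ when $A_i=z$. Since $\boldsymbol\xi_i$ is centered under $Q$,
$$c_f=\frac1s\sum_{i,z}q_{iz}d_{iz}f_{iz}\boldsymbol\xi_i(z).$$
Define
$$\mathbf Y_f=\frac1s\sum_{i,z}(I_{iz}-q_{iz})d_{iz}f_{iz}\boldsymbol\xi_i(z),\qquad F(f)=\sum_{i,z}I_{iz}d_{iz}g_if_{iz}.$$
With $g$ given by (5), we have the exact identity
$$\frac1s\Big\{F(f)-\frac1N\sum_{i,z}f_{iz}\Big\}=X(f)-\mathbf X^\top M^{-1}(c_f+\mathbf Y_f)=X(r_f)-\mathbf X^\top M^{-1}\mathbf Y_f.\tag{13}$$

Let $f\in\mathcal F$. Each unit contributes a vector of length at most $4\rho^2\sqrt m=\rho b$ to $\mathbf Y_f$. Moreover,
$$\mathrm{Cov}_Q(\mathbf Y_f)\preceq\rho^2\sum_{i,z}q_{iz}\boldsymbol\xi_i(z)\boldsymbol\xi_i(z)^\top\preceq\rho^2\Gamma.$$
So Lemma A.2 applies to each of
$$M^{-1/2}\mathbf X,\qquad\rho^{-1}M^{-1/2}\mathbf Y_f,\qquad X(f),\qquad X(r_f).$$
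We need it for only a fixed number of arrays $f$. We work on the event, of probability at least $1-C\varepsilon^3$, that all these quantities have length at most $8\sqrt m$. On this event,
$$|\boldsymbol\xi_i^\top M^{-1}\mathbf X|\le16\rho m\le32\varepsilon,\qquad|\mathbf X^\top M^{-1}\mathbf Y_f|\le64\rho m\le128\varepsilon.$$
In particular, the weights are not reset.

Let $e^z$ and $1^z$ be the arrays $e$ and $1$ restricted to arm $z$. Then
$$\hat\tau_{cal}-\tau=\sum_zF(e^z)/F(1^z).$$
Note that $s^2=N^{-1}\sum_{i,z}d_{iz}\le2\rho s$, so $s\le2\rho$. By (13),
$$|F(e^z)|\le9s\sqrt m,\qquad|F(1^z)-1|\le18\rho\sqrt m\le1/2.$$
Replacing the denominators by one therefore changes $(\hat\tau_{cal}-\tau)/s$ by at most $C\rho m\le C\varepsilon$. The same calculation applies with $g\equiv1$. Hence
$$\Big|\frac{\hat\tau_{cal}-\tau}s-X(r_e)\Big|\le C\varepsilon,\qquad\Big|\frac{\hat\tau_{hh}-\tau}s-X(e)\Big|\le C\varepsilon.\tag{14}$$

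### Proof of Theorem 4.1

Direct calculation gives $s^2\|e\|^2=V-S$. Part (a) follows from (1), (3) and (14). Part (b) follows from (4) and (14), because $\|e\|^2-\|v_e\|^2=\sigma^2+2|\beta_e|^2$.

For (c), take $f\in\mathcal F$ and let $h\in\mathcal F$ have entries $d_{iz}f_{iz}^2/(\rho s)$. Then
$$s^{-2}\sum_{i,z}(I_{iz}-q_{iz})d_{iz}^2f_{iz}^2=\rho X(h),$$
which is at most $C\varepsilon$ in absolute value on our event. Use this with $f=e$ and $f=1$. The quantities $|g_i-1|$, $|F(1^z)-1|$ and $|\hat\mu(z)-\mu(z)|$ are all at most $C\varepsilon$, so $|\hat V(g)-V|\le C\varepsilon s^2$.

Next, $M(\hat\beta-\beta_e)$ is $\mathbf Y_e$ plus the two terms $\pm\{\hat\mu(z)-\mu(z)\}(c_{1^z}+\mathbf Y_{1^z})$. For $f\in\mathcal F$ we have $|M^{-1/2}c_f|^2=\langle v_f,f\rangle\le1$. It follows that
$$|M^{1/2}(\hat\beta-\beta_e)|\le C\varepsilon,\qquad|M^{1/2}\beta_e|\le1.$$
Since $\Gamma+2I\preceq2M$, the form $\hat\beta^\top(\Gamma+2I)\hat\beta$ is within $C\varepsilon$ of $\beta_e^\top(\Gamma+2I)\beta_e$. By (1), the latter equals $\|e\|^2-\sigma^2$. This proves (c).

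For (d), under $Q$ we have $\nu_i=Q_i$, so $\Lambda=0$ and $B=0$. Thus (8) holds for any list of at most $m$ covariates, and the rest of the argument is unchanged. ∎

### Proof of Corollary 4.2

The loss in (i) is a uniform limit of functions with three bounded derivatives, so (a) and (b) apply to it. A centered normal law is symmetric and unimodal, so $E\ell(\sigma G+x)\ge E\ell(\sigma G)$ for every $x$. Averaging over $x=R$ gives (i).

For (ii) and (iii), multiply a test function $\phi$ by a sign depending on $U$. Part (a) then gives
$$E\big|E[\phi\{(\hat\tau_{cal}-\tau)/s\}\mid U]-E\phi(\sigma G)\big|\le C\varepsilon.$$
By (c), $\hat V(g)/V\to1$ in probability in case (ii), and $\hat V_{cal}/(s^2\sigma^2)\to1$ in case (iii). Approximate the indicator of the interval by smooth functions, and use $s^2\sigma^2\le V$. ∎

## Appendix D: Derivation of the Minimax Bounds

Here constants may depend on $p$ and $w_{\max}$, and $s\asymp\rho\asymp n^{-1/2}$.

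### Upper bounds

Put $f_{i1}=y_i(1)$ and $f_{i0}=-y_i(0)$. The Horvitz–Thompson estimator has error $sX(f)$. By (7), for $0<\lambda\le1/(2\rho)$,
$$\lambda E|X(f)|\le h+\log2+\lambda^2.$$
Taking $\lambda=\min\{\sqrt{1+h},1/(2\rho)\}$ gives the upper bound in (a).

For (b), let $p_{iz}=P(A_i=z\mid A_1,\dots,A_{i-1})$, and use
$$\tilde\tau=\frac1N\sum_{i,z}\frac{I_{iz}f_{iz}}{\max(p_{iz},q_{iz}/2)}.$$
Subtracting the conditional mean of each unit's term leaves a martingale with variance at most $N^{-2}\sum_{i,z}2/q_{iz}=2s^2$. The sum of the conditional means differs from $\tau$ by at most
$$\rho s\sum_{i,z}q_{iz}1\{p_{iz}<q_{iz}/2\}.$$
The function $x\log x-x+1$ is nonnegative, and it exceeds $1/7$ for $x\le1/2$. By the chain rule, the last display therefore has expectation at most $7\rho sh$. Hence
$$E|\tilde\tau-\tau|\le s(\sqrt2+7\rho h)\le C(n^{-1/2}+h/n).$$

### Lower bounds

Throughout, set $y_i(0)=0$. For $a\in[-1,1]^N$, let $Q^a$ be the independent design with treatment probabilities $q_{i1}(1+a_i)$ and control probabilities $q_{i0}$. Bounding each unit's divergence by its chi-squared distance gives
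$$\mathrm{KL}(Q^a\|Q)\le\sum_ia_i^2\Big(q_{i1}+\frac{q_{i1}^2}{1-\pi_i}\Big)\le2\sum_i\pi_ia_i^2.\tag{15}$$
A mixture of such designs with $Ea=0$ has the correct inclusion probabilities. By convexity, its divergence is at most the average of (15).

**The term $n^{-1/2}$.** Take $P=Q$. Let $y_i(1)=(1+\zeta_i)/2$, where the $\zeta_i$ are independent signs with mean $\theta$. Let $\theta=\pm\delta$ with equal probability, where $\delta=1/(5\sqrt n)$.

The two laws of the data have divergence at most $3n\delta^2$. By Pinsker's inequality, their total variation distance is at most $1/4$. The two conditional means of $\tau$ given the data differ by $\delta W$, where $W$ is the fraction of the population that is not treated. Since $EW\ge1/2$, Jensen's inequality bounds the Bayes risk below by $(\delta/2)(1/2-1/4)=\delta/8$.

**The term $\sqrt{h/n}$ in (a).** Use the same prior with $\delta=\sqrt{h/(4n)}$. Given $\zeta$, let the design be $Q^{\eta\delta\zeta}$, with $\eta$ a fair random sign. By (15), this mixture lies in $\mathcal P(h)$.

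Consider the two cases in which $\eta\delta=-\theta$. Each has probability $1/4$. In both, a unit is treated and has a given value of $\zeta_i$ with probability $q_{i1}(1-\delta^2)/2$, so the data have the same law.

Given the data, a control unit has $E\zeta_i=\theta$. An unsampled unit has
$$E\zeta_i=\theta\,\frac{1-\pi_i+q_{i1}}{1-\pi_i+q_{i1}\delta^2},$$
and the fraction is at least one. The two conditional means of $\tau$ thus differ by at least $\delta W$, and the Bayes risk is at least $\delta EW/4\ge\delta/8$.

**The term $h/n$ in (b).** We may assume $h\ge8$, since otherwise $n^{-1/2}$ dominates. Put $L=\lceil4n/h\rceil$, so that $4\le L\le\min(n,5n/h)$ and $N\ge2L$.

At least half of the units have $\pi_i\le2n/N$. From these, form $L$ disjoint groups, each of size $\lfloor N/(2L)\rfloor\ge N/(4L)$. Choose one group uniformly at random. Put $a_i=-1$ on that group, $a_i=1/(L-1)$ on the other groups, and $a_i=0$ elsewhere. Then $Ea=0$, and (15) is at most $4n/L\le h$. The mixture therefore lies in $\mathcal P(h)$.

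Let $y_i(1)$ be constant on each group, with independent Bernoulli$(\gamma)$ values for some $\gamma\le1/2$, and zero outside the groups. No member of the chosen group is treated, so its value is independent of the data. Condition on the data, the choice of group, and the values of the other groups. Then $\tau$ takes two values at least $1/(4L)$ apart, with probabilities $\gamma$ and $1-\gamma$. Every estimator therefore satisfies
$$\Pr\{|\hat\tau-\tau|\ge h/(40n)\}\ge\gamma.\tag{16}$$
Taking $\gamma=1/2$ completes (b).

### The threshold

If $h_n=o(\sqrt n)$, then $\rho(1+h_n)\to0$, and Theorem 4.1(a) supplies the estimators required in (c).

Otherwise, $h_n\ge a_0\sqrt n$ along a subsequence, for some $a_0>0$. Use the last construction with $h=a_0\sqrt n$ and fixed $\gamma$. Since $L\to\infty$, the prior probability that $\mu(1)\le\gamma$ tends to one. On that event,
$$V\le\rho s\,\mu(1)\le C\gamma/n.$$
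By (16), for any estimator there is a population with $V\le C\gamma/n$ for which
$$P\{|\hat\tau-\tau|\ge a_0/(40\sqrt n)\}\ge\gamma-o(1).$$

Suppose the normal approximation in (c) held. A smooth cutoff between $a_0/(80\sqrt n)$ and $a_0/(40\sqrt n)$ would then bound this probability by $2\exp\{-a_0^2/(C\gamma)\}+o(1)$. For small enough $\gamma$ that bound is below $\gamma/2$, a contradiction. ∎
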